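\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kde}{\textsc{kde}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}

\title{$\eps$-Samples for Kernels via a Random Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Phillips on subset approximation of kernel
density estimates. Take a min-cost matching of $n$ points in $\R^d$ and give the two
ends of each edge opposite random signs. The theorem says that, for triangle and
Gaussian kernels, this coloring has discrepancy $O(n^{1/2-1/d}\sqrt{\log(n/\delta)})$
with probability at least $1-\delta$. In the plane it yields $\eps$-samples of size
$O((1/\eps)\sqrt{\log(1/\eps)})$.

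The original proof imports a theorem of Bern and Eppstein on the edge lengths of
min-cost matchings, and then needs separate arguments for long edges and for the
Gaussian tail. Our proof compares the matching with one obtained by sorting points
along a line, and averages over the line. It treats all edges and both kernels
together, and uses only the inequalities of H\"older, Minkowski and Hoeffding.
\end{abstract}

\section{Introduction}

We consider the problem of replacing a point set by a small subset with nearly the same
kernel density estimate. For a set $P\subset\R^d$ of $n$ points and a kernel $K$, this
estimate is
\[
\kde_P(x)=\frac1n\sum_{p\in P}K(x,p).
\]
A subset $S\subseteq P$ is an \emph{$\eps$-sample} if $|\kde_P(x)-\kde_S(x)|\le\eps$ for
every $x\in\R^d$. The two main examples are
\begin{itemize}
\item the triangle kernel, $K(x,p)=\max\{0,\,1-\|x-p\|\}$, and
\item the Gaussian kernel, $K(x,p)=\exp(-\|x-p\|^2)$.
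\end{itemize}

\paragraph{Colorings and discrepancy.}
The \emph{discrepancy} of a coloring $\chi:P\to\{-1,+1\}$ is
\[
\disc_\chi(P,K)=\sup_{x\in\R^d}\Big|\sum_{p\in P}\chi(p)K(x,p)\Big|.
\]
A perfect matching of $P$ has a \emph{random coloring}: independently for each edge, a
fair coin decides which end gets $+1$ and which gets $-1$. When $n$ is odd, we first set
one point aside and color it arbitrarily. A perfect matching is \emph{min-cost} if it
minimizes the sum of the Euclidean lengths of its edges.

\paragraph{Constructing $\eps$-samples.}
Keeping the points colored $+1$ halves $P$, and changes the estimate by about
$\disc_\chi(P,K)/n$. Repeating this step is the standard way to turn a discrepancy
bound into an $\eps$-sample~\cite{CM96}.

\subsection{Our Results}

We reprove the two main theorems of Phillips~\cite{Phi13}. Both are stated for the
\emph{admissible} kernels of Section~\ref{sec:prelim}, which include the two above. The
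dimension $d\ge2$ is fixed, and implied constants depend only on $d$ and $K$.

\begin{theorem}\label{thm:disc}
Let $K$ be admissible, let $P\subset\R^d$ have $n\ge2$ points, and let $0<\delta<1$.
With probability at least $1-\delta$, the random coloring $\chi$ of a min-cost matching
of $P$ satisfies
\[
\disc_\chi(P,K)=O\big(n^{1/2-1/d}\sqrt{\log(n/\delta)}\big).
\]
\end{theorem}

\begin{theorem}\label{thm:sample}
Let $K$ be admissible, let $P\subset\R^d$ have $n$ points, and let
$0<\eps,\delta\le1/2$. In $O(n\log(1/\eps))$ time we can construct a subset of size
\[
O\big((1/\eps)^{2d/(d+2)}\log^{d/(d+2)}(1/\eps\delta)\big)
\]
that is an $\eps$-sample with probability at least $1-\delta$.
\end{theorem}

The running time stated in~\cite{Phi13} is $O(n/\eps^2)$. Ours is measured on a real RAM
with the floor function.

\paragraph{Proof overview.}
The geometric content of Theorem~\ref{thm:disc} is this: if the edges of a min-cost
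matching are clipped to a unit ball, then the $d$th powers of their lengths sum to
$O(1)$. To see why, fix a line. Points on a line are cheap to match, since pairing them
in sorted order costs at most the length of the interval that they span. So the clipped
edges that run close to the line, relative to their length, have total length $O(1)$;
otherwise rematching them along the line would be cheaper. A clipped edge of length $r$
runs close to a random line with probability $\Omega(r^{d-1})$. Taking expectations gives
$\sum r^d=O(1)$.

Section~\ref{sec:match} makes this precise. Section~\ref{sec:disc} passes from balls to
kernels with Minkowski's inequality, and finishes with a union bound.

\subsection{Motivation and Earlier Work}

\paragraph{The original proof.}
Bern and Eppstein~\cite{BE93} proved that a min-cost matching of points in the unit cube
satisfies $\sum_e|e|^d=O(1)$. As described in~\cite{Phi13}, their proof is a volume
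argument with thin ``footballs'' around the edges; we know it only through that
description. Phillips cites their theorem for the short edges near a ball, and bounds the
number of long edges by a pigeonhole argument on directions. He then treats the Gaussian
separately, with a further lemma on annuli. Phillips and Zheng~\cite{PZ15} also cite the
theorem, and add a third case for edges that pass through a cube without ending in it.

Lemmas~\ref{lem:line} and~\ref{lem:ball} replace the cited theorem and all of these
cases, and Lemma~\ref{lem:kernel} replaces the Gaussian analysis. This is our
contribution. The coloring and the probabilistic part of the argument
(Lemma~\ref{lem:union}) are Phillips's, and the net we use there follows~\cite{PT20}.
Connecting points in order along a line goes back at least to Few's strip
method~\cite{Few55}, and averaging over lines is the classical device behind Crofton's
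formula.

\paragraph{Other colorings.}
Matchings that minimize the sum of \emph{squared} lengths are easier to analyze.
Phillips credits Spencer with a proof of his results for them, and
Gordeev~\cite{Gor26} gives a short ball-packing bound on their edge lengths. For
positive definite kernels, colorings based on Banaszczyk's theorem give smaller samples
when $d>2$~\cite{PT20,BR23}, and size $O(1/\eps)$ is possible for the
Gaussian~\cite{Tai22}. These results concern other colorings, so they do not give
Theorem~\ref{thm:disc}. The triangle kernel, moreover, is not positive definite for
$d\ge2$.

\paragraph{Fast constructions.}
Zheng, Jestes, Phillips and Li~\cite{ZJPL13} use grids and the Z-order to get
near-linear time, with extra logarithmic factors in the sample size. He and
Owen~\cite{HO16} bound the variance of sampling along the Hilbert curve through its
H\"older continuity. We combine these two ideas for the running time in
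Theorem~\ref{thm:sample}. The curve plays no part in Theorem~\ref{thm:disc} or in the
size bound.

\section{Preliminaries}\label{sec:prelim}

Let $K(x,p)=k(\|x-p\|)$ with $k:[0,\infty)\to[0,1]$. For $i=1,2,\dots$, let $\sigma_i$ be
the Lipschitz constant of $k$ on $[i-1,i]$. We call $K$ \emph{admissible} if $k(t)\to0$
as $t\to\infty$ and
\[
\Lambda=\sum_{i\ge1}i\,\sigma_i<\infty .
\]
The triangle kernel has $\Lambda=1$, and the Gaussian has $\sigma_i\le2i\,e^{-(i-1)^2}$.
Every Lipschitz $k$ of bounded support also qualifies, which covers the radial
$\sigma$-bounded kernels of~\cite{Phi13}. For an admissible kernel and any integer
$n\ge1$,
\begin{equation}\label{eq:basic}
k\text{ is $\Lambda$-Lipschitz},\qquad\text{and}\qquad
k(t)\le\sum_{i>n}\sigma_i\le\Lambda/n\quad\text{for }t\ge n .
\end{equation}

We identify an edge $e=pq$ with its line segment, and write $|e|$ for its length. Balls
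are closed. For a vector $v$ with at most $n$ entries, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|v\|_1\le n^{1-1/d}\|v\|_d
\qquad\text{and}\qquad
\|v\|_2\le n^{1/2-1/d}\|v\|_d .
\end{equation}
For independent uniform signs $\xi_e$, Hoeffding's inequality~\cite{Hoe63} gives
\begin{equation}\label{eq:hoeffding}
\Pr\Big[\,\Big|\sum_e\xi_ev_e\Big|>t\|v\|_2\Big]\le2\exp(-t^2/2).
\end{equation}

\section{Min-Cost Matchings along Lines and within Balls}\label{sec:match}

Let $M^*$ be a min-cost perfect matching of $P$, and let $B$ be a ball of radius $1$. For
each edge $e\in M^*$ that meets $B$, let $a_e,b_e$ be the ends of the segment $e\cap B$.
The \emph{gain} of $e$ on a line $\ell$ is
\[
g_e(\ell)=\max\big\{0,\ |e\cap B|-\dist(a_e,\ell)-\dist(b_e,\ell)\big\}.
\]
Edges that miss $B$ have gain $0$.

\begin{lemma}\label{lem:line}
For every line $\ell$, we have $\sum_{e\in M^*}g_e(\ell)\le2$.
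\end{lemma}

\begin{proof}
Let $F$ be the set of edges with positive gain. For $e=pq\in F$, name the points so that
$p,a_e,b_e,q$ occur in this order on $e$. Let $p^*$ and $q^*$ be the orthogonal
projections of $a_e$ and $b_e$ onto $\ell$. Going from $p$ to $p^*$ through $a_e$, and
from $q$ to $q^*$ through $b_e$, shows that
\[
\|p-p^*\|+\|q-q^*\|\ \le\ |e|-|e\cap B|+\dist(a_e,\ell)+\dist(b_e,\ell)\ =\ |e|-g_e(\ell).
\]
The $2|F|$ starred points lie in the projection of $B$, an interval of length $2$. Sort
them along $\ell$, and pair the first with the second, the third with the fourth, and so
on. These pairs have total length at most $2$.

Now rematch the ends of the edges of $F$ in the same way as their starred points. By the
triangle inequality, the new edges cost at most $2+\sum_{e\in F}(|e|-g_e(\ell))$. Since
$M^*$ is min-cost, they cost at least $\sum_{e\in F}|e|$.
\end{proof}

\begin{lemma}\label{lem:ball}
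Let $\phi_d=8d^2(16d)^{d-1}$. For every ball $B$ of radius $R$,
\[
\sum_{e\in M^*}|e\cap B|^d\le\phi_d\,R^d .
\]
\end{lemma}

\begin{proof}
Scaling and translating preserve min-cost matchings, so assume that $B$ is the unit ball
about the origin. Choose $j\in\{1,\dots,d\}$ uniformly at random. Then choose $y$
uniformly from the $(d-1)$-dimensional ball of radius $2$ about the origin in the
hyperplane $\{z:z_j=0\}$. Let $\ell$ be the line through $y$ parallel to the $j$th axis.

Fix an edge $e$ with $r=|e\cap B|>0$, and let $a',b'$ be the projections of $a_e,b_e$
onto that hyperplane. With probability at least $1/d$, the $j$th coordinates of $a_e$ and
$b_e$ differ by at least $r/\sqrt d$. In that case
\[
\|a'-b'\|\le r\sqrt{1-1/d}\le r-\frac{r}{2d}.
\]
Given $j$, the event $\|y-a'\|\le r/(8d)$ has probability $(r/(16d))^{d-1}$, because
$\|a'\|\le1$ and $r/(8d)\le1$. When both events occur,
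\[
\dist(a_e,\ell)+\dist(b_e,\ell)=\|y-a'\|+\|y-b'\|\le2\|y-a'\|+\|a'-b'\|\le r-\frac{r}{4d},
\]
so the gain is at least $r/(4d)$. Therefore
\[
\mathbb{E}\,g_e(\ell)\ \ge\ \frac1d\cdot\Big(\frac{r}{16d}\Big)^{d-1}\cdot\frac{r}{4d}
\ =\ \frac{2r^d}{\phi_d}.
\]
Sum over $e$ and apply Lemma~\ref{lem:line}.
\end{proof}

\section{Small Discrepancy for Admissible Kernels}\label{sec:disc}

Given a perfect matching $M$ and a center $x$, let $\Delta_x$ be the vector with entries
$\Delta_x(e)=|K(x,p)-K(x,q)|$ for $e=pq\in M$.

\begin{lemma}\label{lem:kernel}
For $M=M^*$ and every $x\in\R^d$, we have $\|\Delta_x\|_d\le\Lambda\,\phi_d^{1/d}$.
\end{lemma}

\begin{proof}
For $e=pq$, let $\lambda_i(e)$ be the length of the part of $[i-1,i]$ that lies between
$\|p-x\|$ and $\|q-x\|$. Then $\Delta_x(e)\le\sum_i\sigma_i\lambda_i(e)$, so Minkowski's
inequality gives
\begin{equation}\label{eq:minkowski}
\|\Delta_x\|_d\le\sum_{i\ge1}\sigma_i\|\lambda_i\|_d .
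\end{equation}
Let $B_i$ be the ball of radius $i$ about $x$. The distance to $x$ is $1$-Lipschitz, and
it takes every value counted by $\lambda_i(e)$ somewhere on the segment $e\cap B_i$. Hence
$\lambda_i(e)\le|e\cap B_i|$, and Lemma~\ref{lem:ball} gives
$\|\lambda_i\|_d\le i\,\phi_d^{1/d}$.
\end{proof}

\subsection{From One Center to All Centers}

\begin{lemma}\label{lem:union}
Let $M$ be a perfect matching of a set $P$ of $n\ge2$ points, with $\|\Delta_x\|_d=O(1)$
uniformly in $x$. With probability at least $1-\delta$, its random coloring has
discrepancy $O(n^{1/2-1/d}\sqrt{\log(n/\delta)})$.
\end{lemma}

\begin{proof}
Put $D(x)=\sum_{p\in P}\chi(p)K(x,p)$. For fixed $x$, this is distributed as
$\sum_e\xi_e\Delta_x(e)$, and $\|\Delta_x\|_2=O(n^{1/2-1/d})$ by~\eqref{eq:holder}. Let
\[
N=P+\Big(\tfrac1n\mathbb{Z}\cap[-n,n]\Big)^d,\qquad\text{so that}\qquad|N|\le n(2n^2+1)^d .
\]
Apply~\eqref{eq:hoeffding} with $t=\sqrt{2\ln(2|N|/\delta)}$ and take a union bound. With
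probability at least $1-\delta$, the claimed bound holds for $|D|$ at every point of $N$.

Now use~\eqref{eq:basic}. If $x$ is within distance $n$ of a point of $P$, then it is
within $\sqrt d/n$ of a point of $N$. Since $D$ is $n\Lambda$-Lipschitz, its values at
these two points differ by at most $\Lambda\sqrt d$. For any other $x$, each term of $D(x)$
has absolute value at most $\Lambda/n$, so $|D(x)|\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Combine Lemmas~\ref{lem:kernel} and~\ref{lem:union}. If $n$ is odd, the point set aside
adds at most $1$.
\end{proof}

\subsection{From Discrepancy to $\eps$-Samples}

We now prove Theorem~\ref{thm:sample}, first the size bound and then the running time.

\paragraph{Size.}
For a large constant $C$, put
\[
s=C\Big(\tfrac1\eps\sqrt{\ln(1/\eps\delta)}\Big)^{2d/(d+2)}
\qquad\text{and}\qquad
h(m)=m^{-1/2-1/d}\sqrt{\ln(m/\delta)} .
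\]
Starting from $P$, repeat the following round while the current set has $m>s$ points. If
$m$ is odd, discard one point; this changes the estimate by at most $1/m=O(h(m))$. Then
color the remaining set $X$ as in Theorem~\ref{thm:disc}, and keep the half $X^+$ colored
$+1$. Since
\[
\kde_{X^+}(x)-\kde_X(x)=\frac1{|X|}\sum_{p\in X}\chi(p)K(x,p),
\]
the round changes the estimate by $O(h(m))$ everywhere, except with probability
$\delta/m$.

Counted backwards from the last round, the values of $m$ exceed $s,2s,4s,\dots$. So the
failure probabilities sum to at most $2\delta/s\le\delta$. For $u\ge1$ we have
$h(us)\le u^{-1/2-1/d}\sqrt{1+\ln u}\;h(s)=O(u^{-1/2})\,h(s)$, so the errors sum to
\[
O(h(s))=O\big(\eps\,C^{-1/2-1/d}\sqrt{\ln C}\big).
\]
This is at most $\eps/2$ when $C$ is large, and at most $s$ points remain.

\paragraph{A faster matching.}
The argument above works for any matching that meets the hypothesis of
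Lemma~\ref{lem:union}. We compute one in $O(m\log m)$ time, using a standard property of
the Hilbert curve~\cite{HO16,Ski04}:
\begin{quote}
The $2^{dL}$ grid subcubes of side $2^{-L}$ in a unit cube can be numbered so that points
$p,q$ in subcubes $u\le v$ satisfy $\|p-q\|^d=O((v-u+1)2^{-dL})$. The number of the
subcube containing a given point can be computed in $O(L)$ time.
\end{quote}
Take the least $L$ with $2^{dL}\ge m$, and tile $\R^d$ with half-open unit cubes, called
cells. Sort the points lexicographically by cell, and within a cell by subcube number.
Pair the first point with the second, the third with the fourth, and so on.

For the edges with both ends in a given cell, the differences $v-u$ sum to at most
$2^{dL}$. There are at most $m\le2^{dL}$ such edges, so they have $\sum|e|^d=O(1)$. At most
two other edges have an end in that cell. Now $\lambda_i(e)\le\min\{1,|e|\}$, and
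$\lambda_i(e)=0$ unless $e$ has an end in $B_i$. The ball $B_i$ meets $O(i^d)$ cells, so
$\|\lambda_i\|_d=O(i)$. Inequality~\eqref{eq:minkowski} holds for every matching, and it
gives $\|\Delta_x\|_d=O(1)$.

\paragraph{Running time.}
To avoid a factor $\log n$, we work in blocks while the set is large, in the spirit of
merge-reduce~\cite{CM96}. In round $t=1,2,\dots$, let
$\beta_t=2\lceil(C2^t/\eps)^d\rceil$. If $|X|\le\beta_t$, proceed as above with the faster
matching. Otherwise split $X$ arbitrarily into at most $2|X|/\beta_t$ blocks, each of even
size at most $\beta_t$, and match and color each block separately.

Whatever the signs, a block adds at most $\|\Delta_x\|_1=O(\beta_t^{1-1/d})$ to the
discrepancy at $x$, by~\eqref{eq:holder}. A round with blocks therefore has error
$O(\beta_t^{-1/d})=O(\eps2^{-t}/C)$, including any discarded point. These errors sum to at
most $\eps/2$ when $C$ is large, so the total error is at most $\eps$. In either case
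round $t$ takes time $O(m\log\beta_t)=O(n2^{-t}(t+\log(1/\eps)))$, which sums to
$O(n\log(1/\eps))$. This proves Theorem~\ref{thm:sample}.\qed

\section{Extensions}

\paragraph{An explicit constant in the plane.}
Phillips~\cite{Phi13} asked for the Bern--Eppstein bound with explicit constants.
Lemma~\ref{lem:ball} provides them in every dimension, and in the plane the average can
be computed exactly. Let $P\subset[0,1]^2$, and take $B$ to be this square. For
axis-parallel lines, the proof of Lemma~\ref{lem:line} bounds the total gain by $1$.

Consider an edge of length $r$, with horizontal extent $w$ and vertical extent $z$. As a
function of the height of a horizontal line, its gain is a trapezoid of height $r-z$ with
parallel sides $z$ and $r$. The area of this trapezoid is $(r^2-z^2)/2=w^2/2$. It is
supported in $[-1/2,3/2]$, because $r-z\le w\le1$. Integrating over this interval gives
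$\sum w^2/2\le2$, and vertical lines give the same bound for $z$. Hence every min-cost
matching in the unit square satisfies
\[
\sum_{e\in M^*}|e|^2\le8 .
\]

\subsection{Future Directions}

Two opposite corners of the square show that the constant $8$ cannot be lowered below
$2$; we do not know its best value. Also, Lemma~\ref{lem:line} uses exact optimality, so it
does not settle the question in~\cite{Phi13} about matchings whose cost is within a
constant factor of the minimum.

\end{document}
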